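# A short proof of the Lewko–Lewko theorem on orthonormal systems in linear spans

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. Lewko and M. Lewko proved that, after a random rotation, any orthonormal system of $N$ functions has a square variation operator of norm $O(\sqrt{\log\log N})$, except with probability $Ce^{-cN^{2/5}}$. We give a short, self-contained proof, in which one union bound reduces the theorem to an elementary estimate for the Gaussian random walk. The proof gives explicit constants and lowers the exceptional probability to $(\log N)^{-N}$.

## 1. Introduction

For a finite sequence $z=(z_1,\dots,z_M)$, let

$$
V(z)=\max_{\pi}\Big(\sum_{I\in\pi}\Big|\sum_{n\in I}z_n\Big|^2\Big)^{1/2},
$$

where $\pi$ runs over the partitions of $\{1,\dots,M\}$ into intervals. Then $V$ is a norm, and $V(z)\le\sum_n|z_n|$.

Let $\phi_1,\dots,\phi_N$ be a real orthonormal system on a probability space $(\mathbb T,\mu)$. For a real $N\times N$ matrix $X$ and a vector $a\in\mathbb R^N$, put

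$$
\psi_n^X=\sum_{i=1}^N X_{in}\phi_i,\qquad
F(a,X)=\big\|V(a_1\psi_1^X,\dots,a_N\psi_N^X)\big\|_{L^2(\mu)},\qquad
K(X)=\sup_{|a|\le1}F(a,X).
$$

Here $|a|$ is the Euclidean norm. The function $F$ is a seminorm in each variable separately, so $K$ is a seminorm.

If $O$ is an orthogonal matrix, then $(\psi_n^O)$ is an orthonormal system with the same span as $(\phi_n)$. The square variation of $f=\sum a_n\psi_n^O$ with respect to this system is $\mathcal V^2f=V(a_1\psi^O_1,\dots,a_N\psi^O_N)$. Thus $K(O)$ is the least constant such that

$$
\|\mathcal V^2f\|_2\le K(O)\,\|f\|_2\qquad\text{for all $f$ in the span.}
$$

From now on, $O$ is Haar distributed on the orthogonal group $\mathcal O(N)$.

### Previous results

A. Lewko and M. Lewko [2] proved that, with absolute constants $C,c>0$,

$$
\mathbb P\big\{K(O)\le C\sqrt{\log\log N}\big\}\ \ge\ 1-Ce^{-cN^{2/5}}. \tag{1}
$$

The order $\sqrt{\log\log N}$ is optimal. Indeed, a system of independent standard Gaussians is unchanged in law by rotation, and $V(g_1,\dots,g_N)^2\sim 2N\log\log N$ almost surely [4]. Without rotation, the sharp bound is $O(\log N)$ for general systems and $O(\sqrt{\log N})$ for the trigonometric system [3].

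The only earlier proof of (1) that I know of is the original one, which builds on work of Bourgain [1]. After a change of measure, it introduces a truncated Orlicz norm for each possible size of the support of $a$. It estimates these norms using the Chevet and Marcus–Pisier inequalities, Orlicz duality, Dudley's entropy bound and concentration on the orthogonal group. It then builds a tree of intervals adapted to $a$, splits the maximal function on each interval into a sub-Gaussian part and a small part, and sums over the tree.

### What is new

**Theorem.** *For every $N\ge1$, every real orthonormal system $\phi_1,\dots,\phi_N$ and every $t\ge0$,*

$$
\mathbb P\Big\{K(O)>40\sqrt{\log\log_2(4N)}+14+t\Big\}\le e^{-Nt^2/40}.
$$

Let $N\ge3$, so that $\log\log N>0$. Taking $t=\sqrt{40}$ gives (1), with exceptional probability $e^{-N}$. In particular, the span has an orthonormal basis with $\|\mathcal V^2f\|_2\le C\sqrt{\log\log N}\,\|f\|_2$ for all $f$. Taking $t=\sqrt{40\log\log N}$ gives

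$$
\mathbb P\big\{K(O)\le C\sqrt{\log\log N}\big\}\ \ge\ 1-(\log N)^{-N}.
$$

The main contribution is the proof. Its key observation is that, for fixed $a$, the *whole* quantity $F(a,X)$ is $|a|$-Lipschitz in $X$ for the Hilbert–Schmidt norm. Deviations of size $t$ therefore have probability at most $e^{-cNt^2}$ when $|a|$ is bounded. A union bound over $8^N$ coefficient vectors then costs only an additive constant. We choose these vectors so that the mean of $F$ at each of them is controlled by the same unweighted Gaussian random walk.

No Orlicz spaces, entropy integrals, Chevet inequality, adapted trees or maximal function decompositions are needed.

### Two standard facts

Let $G$ be an $N\times N$ matrix of independent centered Gaussians of variance $1/N$. Write $\|X\|_{\rm HS}=(\sum_{i,n}X_{in}^2)^{1/2}$. We use two general facts. Their short proofs are included in Section 4, so the argument relies on none of the references.

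**Fact A** (Marcus–Pisier comparison). *For every seminorm $p$ on the $N\times N$ matrices,*
$$\mathbb E\,e^{p(O)}\le\mathbb E\,e^{2p(G)}.$$

**Fact B** (Gaussian concentration). *If a real function $h$ on the $N\times N$ matrices is $\ell$-Lipschitz for $\|\cdot\|_{\rm HS}$, then*
$$\mathbb E\,e^{h(G)}\le\exp\Big(\mathbb E\,h(G)+\frac{5\ell^2}{4N}\Big).$$

Throughout, $g_1,g_2,\dots$ are independent standard Gaussians, and

$$
L=\log_2(4N),\qquad A=20\sqrt{\log L}+2 .
$$

## 2. The Gaussian random walk

The following estimate is of a known kind (compare [3, Theorem 9] and [4]). We prove it by the Rademacher–Menshov dyadic argument, truncated at the iterated logarithm level. Truncations of this type appear in [2] and in Taylor's work on Brownian paths [8].

**Lemma.** $\ \mathbb E\,V(g_1,\dots,g_{2N})^2\le A^2N$.

*Proof.* Write $S_I=\sum_{n\in I}g_n$. Let $D$ range over the dyadic intervals $\{j2^k+1,\dots,(j+1)2^k\}$ contained in $\{1,\dots,2N\}$. They have at most $L$ different lengths, so $\sum_D|D|\le2NL$. Put

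$$
\lambda=2\sqrt{\log L},\qquad Y_D=\big(|S_D|-\lambda\sqrt{|D|}\big)_+ .
$$

Since $S_D/\sqrt{|D|}$ is a standard Gaussian,

$$
\mathbb E\,Y_D^2=|D|\sqrt{\tfrac2\pi}\int_0^\infty u^2e^{-(u+\lambda)^2/2}\,du\le|D|\,e^{-\lambda^2/2}=|D|\,L^{-2}. \tag{2}
$$

An interval $I$ is the disjoint union of its maximal dyadic subintervals. At most two of these have any given length: among three, the middle one would have its dyadic parent inside $I$. So there are at most $2L$ of them, and the square roots of their lengths sum to at most $2\sqrt{|I|}\sum_{j\ge0}2^{-j/2}\le7\sqrt{|I|}$. Summing $|S_D|\le\lambda\sqrt{|D|}+Y_D$ over these subintervals and using Cauchy–Schwarz, we get

$$
|S_I|\le7\lambda\sqrt{|I|}+\Big(2L\sum_{D\subseteq I}Y_D^2\Big)^{1/2}.
$$

Take the $\ell^2$ norm over the intervals $I$ of a partition. Each $D$ lies in at most one of them, so

$$
V(g_1,\dots,g_{2N})\le7\lambda\sqrt{2N}+\Big(2L\sum_DY_D^2\Big)^{1/2}.
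$$

The first term is at most $20\sqrt{N\log L}$. By (2), the second term has mean square at most $2L\cdot2NL\cdot L^{-2}=4N$. The triangle inequality in $L^2$ finishes the proof. ∎

## 3. Proof of the theorem

**Step 1: finitely many coefficient vectors suffice.** Let $\mathcal B$ be the set of all vectors

$$
b=\big(\pm\sqrt{m_1/N},\ \dots,\ \pm\sqrt{m_N/N}\big),
$$

where the signs are arbitrary and $m_1,\dots,m_N$ are positive integers with sum $2N$. Each $b\in\mathcal B$ has $|b|=\sqrt2$, and $\mathcal B$ has $2^N\binom{2N-1}{N-1}\le8^N$ elements.

Let $|a|\le1$. The positive integers $m_n=\lfloor Na_n^2\rfloor+1$ have sum at most $2N$. Increase $m_1$ until the sum equals $2N$. Then $|a_n|\le\sqrt{m_n/N}$ for all $n$, so $a$ lies in a box whose vertices belong to $\mathcal B$. Since $F(\cdot,X)$ is convex,

$$
K(X)\le\max_{b\in\mathcal B}F(b,X)\qquad\text{for every matrix }X. \tag{3}
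$$

**Step 2: the Lipschitz bound.** Fix $b\in\mathcal B$. The inequality $V(z)\le\sum|z_n|$, orthonormality and Cauchy–Schwarz give

$$
F(b,X)\le\sum_n|b_n|\,\|\psi_n^X\|_2=\sum_n|b_n|\Big(\sum_iX_{in}^2\Big)^{1/2}\le\sqrt2\,\|X\|_{\rm HS}.
$$

Since $F(b,\cdot)$ is a seminorm, it is $\sqrt2$-Lipschitz.

**Step 3: the mean.** For fixed $x\in\mathbb T$, the variables $\psi_1^G(x),\dots,\psi_N^G(x)$ are independent centered Gaussians with common variance $\sigma(x)^2=N^{-1}\sum_i\phi_i(x)^2$. Moreover, $\int\sigma^2\,d\mu=1$. By Fubini's theorem and homogeneity,

$$
\mathbb E\,F(b,G)^2=\mathbb E\,V(b_1g_1,\dots,b_Ng_N)^2 .
$$

Cut $g_1,\dots,g_{2N}$ into consecutive blocks of lengths $m_1,\dots,m_N$. The sequence of block sums has the same law as $\sqrt N\,(b_1g_1,\dots,b_Ng_N)$. Passing to block sums cannot increase $V$, because it only restricts the available partitions. The Lemma therefore gives $\mathbb E\,F(b,G)^2\le A^2$, and hence $\mathbb E\,F(b,G)\le A$.

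**Step 4: the union bound.** Let $s>0$. By Steps 2 and 3, the function $h=2sF(b,\cdot)$ is $\sqrt8\,s$-Lipschitz, and $\mathbb E\,h(G)\le 2sA$. Applying Fact A, then (3), then Fact B, we obtain

$$
\mathbb E\,e^{sK(O)}\ \le\ \mathbb E\,e^{2sK(G)}\ \le\ \sum_{b\in\mathcal B}\mathbb E\,e^{2sF(b,G)}\ \le\ 8^N\exp\Big(2sA+\frac{10s^2}{N}\Big).
$$

For $u>0$, Markov's inequality with $s=Nu/20$ gives

$$
\mathbb P\{K(O)>2A+u\}\le8^Ne^{-Nu^2/40}.
$$

Take $u=10+t$. Since $u^2\ge100+t^2$ and $8<e^{5/2}$, the right side is at most $e^{-Nt^2/40}$. Finally, $2A+10=40\sqrt{\log L}+14$. ∎

The scheme of concentration followed by a union bound is familiar from Milman's proof of Dvoretzky's theorem; see [6].

## 4. Proofs of the two standard facts

Both arguments are classical. The first is due to Marcus and Pisier [5] (see also Tropp [9]), and the second to Maurey and Pisier [7].

*Proof of Fact A.* Write $G=UP$, with $U$ orthogonal and $P=(G^{\mathsf T}G)^{1/2}$. Take $O$ independent of $G$. The matrix $OG=(OU)P$ has the law of $G$, by rotation invariance of the Gaussian measure. It also has the law of $OP$, by invariance of Haar measure.

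The law of $P$ is invariant under orthogonal conjugation, so $\mathbb EP=\delta\,\mathrm{Id}$ for some $\delta\ge0$. Jensen's inequality in the variable $P$ gives

$$
\mathbb E\,e^{2p(G)}=\mathbb E\,e^{2p(OP)}\ge\mathbb E\,e^{2\delta p(O)}.
$$

It remains to check that $\delta\ge1/2$. Let $\xi$ be a uniformly chosen eigenvalue of $P$, and let $G_1,\dots,G_N$ be the columns of $G$. Then $\mathbb E\xi=\delta$, $\ \mathbb E\xi^2=N^{-1}\mathbb E\|G\|_{\rm HS}^2=1$, and

$$
\mathbb E\xi^4=\frac1N\sum_{i,j}\mathbb E\langle G_i,G_j\rangle^2=\Big(1+\frac2N\Big)+\frac{N-1}N\le3 .
$$

Hölder's inequality $(\mathbb E\xi^2)^3\le(\mathbb E\xi)^2\,\mathbb E\xi^4$ gives $\delta^2\ge1/3$. ∎

*Proof of Fact B.* By mollification, $h$ is a uniform limit of smooth $\ell$-Lipschitz functions, so we may assume that $h$ is smooth. Let $G'$ be an independent copy of $G$, and put

$$
G_\theta=G\sin\theta+G'\cos\theta,\qquad \dot G_\theta=G\cos\theta-G'\sin\theta .
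$$

For each $\theta$, the pair $(G_\theta,\dot G_\theta)$ has the same law as $(G,G')$. Also,

$$
h(G)-h(G')=\int_0^{\pi/2}\langle\nabla h(G_\theta),\dot G_\theta\rangle\,d\theta .
$$

Apply Jensen's inequality first in $G'$ and then in $\theta$, and finally integrate out $G'$:

$$
\mathbb E\,e^{h(G)-\mathbb Eh(G)}\le\mathbb E\,e^{h(G)-h(G')}\le\mathbb E\,e^{\frac\pi2\langle\nabla h(G),G'\rangle}
=\mathbb E\exp\Big(\frac{\pi^2\|\nabla h(G)\|_{\rm HS}^2}{8N}\Big).
$$

Since $\|\nabla h\|_{\rm HS}\le\ell$ and $\pi^2<10$, this is at most $e^{5\ell^2/(4N)}$. ∎

## 5. Complex systems

Steps 2 and 3 use orthonormality only through the inequality $\|\sum c_i\phi_i\|_2\le|c|$ for $c\in\mathbb R^N$. Under this weaker hypothesis, the equalities that involve the $L^2$ norms of the $\phi_i$ or $\psi_n^X$ become upper bounds, which is all we need.

The real parts and the imaginary parts of a complex orthonormal system each satisfy this inequality. Splitting the coefficients into real and imaginary parts as well, we obtain the theorem for complex systems and complex coefficients, with the threshold multiplied by $4$ and the exceptional probability doubled. This covers the application in [2] to the span of $e^{2\pi inx}$, $1\le n\le N$.
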